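\documentclass[letterpaper]{scrartcl}

\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{structure}{Structure}

\newcolumntype{Y}{>{\centering\arraybackslash}X}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cells}{\mathcal C}

\title{Core Equivalence and the Size of Large Traders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study exchange markets in which a continuum of small traders meets large traders, modeled as atoms.
For finitely many large traders, two conditions on sizes are shown to be necessary and sufficient for the core to equal the set of competitive allocations under all preferences and endowments.
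With one large trader of each type, they amount to positive semidefiniteness of a tridiagonal matrix.
For any number of large traders and types, equivalence holds if no large trader has more than half the mass of the small traders of its type.
The constant one half is optimal.
\end{abstract}

\citet{Aum64} examined exchange among a continuum of negligible traders.
His equivalence theorem states that the allocations no coalition can improve upon are exactly the competitive ones.
The theorem can fail when some traders are large, that is, atoms of the measure space of traders.
A monopolist, for instance, may capture part of the small traders' gains from trade.
Two lines of work describe circumstances in which large traders nevertheless have no market power.

The first relies on competition from small traders.
Traders are of the same \emph{type} if they have the same preferences and the same endowment per unit of mass, and the small traders of a type form its \emph{fringe}.
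\citet{GaMe71} proved equivalence for markets whose atoms are ``not too big'': the shares that the large traders hold in their respective types must add up to less than 1.
This requirement tightens with every additional type.
With $r$ types of the same composition, it confines the large traders to less than $1/r$ of each type, however small they are individually.

The second relies on competition among the large traders themselves.
\citet{Shit73} proved equivalence when there are at least two large traders and all of them are of the same type.
His theorem needs no fringe and no bound on sizes, but it admits only one type of large trader.

Both conditions are sufficient only, and neither implies the other.
They leave open which configurations of large traders guarantee equivalence.
To our knowledge, this question has not been answered since, and the bound of Gabszewicz and Mertens has not been improved.

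This paper answers the question for markets with finitely many large traders.
We fix the sizes of the traders and their division into types, and ask whether core equivalence holds for all preferences, all endowments, and any finite number of commodities.
The main result shows that it does if and only if two conditions hold, which we call \emph{underdog representation} and \emph{divisibility}.
If every type has one large trader and a fringe, the answer takes a closed form: a tridiagonal matrix of size ratios has to be positive semidefinite.
For $r$ types of the same composition, the critical share of the large trader is
\[
	\frac{1}{1+2\cos\frac{\pi}{r+1}},
\]
which decreases to $1/3$ rather than to $0$.
A last result extends this limit to countably many types with countably many large traders each.
Equivalence holds whenever each fringe has at least twice the mass of the largest trader of its type, even if the large traders together make up almost the whole market.
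Table~\ref{tab:placement} compares these results with the earlier ones.

\begin{table}
	\centering
	\begin{tabularx}{\textwidth}{YYY}
		\toprule
		Large traders & Earlier sufficient condition & This paper\\
		\midrule
		finitely many & one type, at least two of them \citep{Shit73}, or shares sum to less than 1 \citep{GaMe71} & necessary and sufficient condition (Theorem~\ref{thm:main})\\
		\addlinespace
		one in each of $r$ types, each with a fringe & shares sum to less than 1 & exact matrix criterion (Theorem~\ref{thm:matrix})\\
		\addlinespace
		countably many, every type with a fringe & shares sum to less than 1 & each has at most half the mass of its fringe (Theorem~\ref{thm:two})\\
		\bottomrule
	\end{tabularx}
	\caption{Conditions for core equivalence. The share of a large trader is its mass divided by the mass of its type.}
	\label{tab:placement}
\end{table}

\paragraph{Discussion of the conditions}

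In a replica economy, identical traders are equally well off at every core allocation.
Otherwise, the worst-off members of all types form a scaled-down copy of the economy and block \citep{DeSc63}.
With large traders, this coalition need not exist, since the cutoff between the worse-off and the better-off part of a type may fall inside an atom.
The argument needs less, however.
It is enough to find a coalition that contains the same fraction $\theta$ of every type and whose members are worse off than their type in the sense of first-order stochastic dominance.
Underdog representation asks for such a coalition, whatever the ranking of the traders within their types.

A large trader who is worst off in its type rules out small values of $\theta$, and one who is best off rules out large values.
A large trader in the middle of its type can rule out an interval of intermediate values.
The next example shows how these obstructions combine.

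\begin{example}\label{ex:three}
	There are three types.
	In each, one large trader accounts for 44\% of the mass and the fringe for 56\%.
	In type 1, the large trader is worse off than the fringe.
	The coalition must include that trader, so $\theta\ge 0.44$.
	In type 3, the large trader is better off than the fringe.
	The coalition must exclude that trader, so $\theta\le 0.56$.
	In type 2, half of the fringe is worse off than the large trader and half is better off.
	Excluding the large trader requires $\theta\le 28/72<0.44$, and including it requires $\theta\ge 44/72>0.56$.
	No value of $\theta$ suits all three types.
	We will see that this ranking is realized by a core allocation of a market with seven commodities.
	If the large traders account for 41\% each, a suitable $\theta$ exists for every ranking, although the shares add up to more than 1.
\end{example}

Equal treatment does not by itself make core allocations competitive, as replica economies show.
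Coalitions must also be able to vary the proportions of the types by small amounts.
Divisibility requires that at most one type lacks a fringe and that such a type has at least two members.

The proof of the main result has two parts.
Underdog representation is equivalent to equal treatment at all core allocations.
Given equal treatment, divisibility is equivalent to all core allocations being competitive.
Section~\ref{sec:independence} shows that neither condition can be dropped, and Section~\ref{sec:literature} reviews related work.
All proofs are given in the appendix.

\section{Market Structures and Markets}\label{sec:model}

Let $(T,\Sigma,\mu)$ be a probability space of \textbf{traders}.
As usual, every atom is taken to be a single point, and sets that differ by a null set are identified.
The atoms are the \textbf{large traders} and all other traders are \textbf{small}.
We assume that no trader has mass 1.
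A \textbf{coalition} is a measurable set of traders.

A \textbf{market structure} is such a space together with a measurable partition of $T$ into a set $T_0$ and \textbf{types} $T_k$, $k\in K$, where $K$ is non-empty and countable and $0\notin K$.
Every type contains at least one large trader.
The set $T_0$ contains none and may be null.
We write $A_k$ for the set of large traders of type $k$ and $F_k = T_k - A_k$ for its \textbf{fringe}.
A type is \textbf{bare} if $\mu(F_k)=0$.
A market structure is \textbf{finite} if it has finitely many large traders.

A \textbf{market} on a market structure consists of a number $\ell\ge1$ of commodities, an integrable \textbf{endowment} $e\colon T\to\R^\ell_+$ with $\int e\gg0$, and a \textbf{utility function} $u_t\colon\R^\ell_+\to\R$ for each trader $t$.
Each $u_t$ is continuous and strictly increasing in every commodity, and $u_t(y)$ is jointly measurable in $(t,y)$.
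All traders of type $k$ have the same endowment $e_k$ and the same utility function $u_k$, which is quasi-concave.
Traders in $T_0$ may differ from each other, and their preferences need not be convex.
Integrals are with respect to $\mu$.

An \textbf{allocation} is an integrable function $x\colon T\to\R^\ell_+$ with $\int x=\int e$.
A coalition $S$ with $\mu(S)>0$ \textbf{blocks} $x$ if there is an integrable $y\colon S\to\R^\ell_+$ with $\int_S y=\int_S e$ and $u_t(y(t))>u_t(x(t))$ for almost all $t\in S$.
The \textbf{core} consists of the allocations that no coalition blocks.
An allocation $x$ is \textbf{competitive} if, for some price vector $p$ and almost all $t$, $x(t)$ maximizes $u_t$ on $\{y\in\R^\ell_+\colon p\cdot y\le p\cdot e(t)\}$.
It has \textbf{equal treatment} if $u_k(x(t))$ is almost everywhere constant on $T_k$ for every $k\in K$.
Competitive allocations are in the core and have equal treatment.

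A market structure has \textbf{core equivalence} if every core allocation of every market on it is competitive.
Appendix~\ref{sec:table} lists the notation.

\section{Conditions on Market Structures}\label{sec:conditions}

The two conditions below concern only the masses of the large traders and of the fringes.

A \textbf{ranking} divides each type $T_k$ into finitely many \textbf{classes} $C_{k,1},\dots,C_{k,n_k}$ of positive measure, listed from worst to best.
It is \textbf{non-trivial} if $n_k\ge2$ for some $k$.
The \textbf{upper sets} of type $k$ are the sets $C_{k,j}\cup\dots\cup C_{k,n_k}$ with $1\le j\le n_k$.
A coalition $S$ is \textbf{$\theta$-poor} in type $k$ if
\[
	\mu(S\cap T_k)=\theta\mu(T_k)\qquad\text{and}\qquad \mu(S\cap U)\le\theta\mu(U)\text{ for every upper set $U$ of type $k$.}
\]
It is \textbf{strictly} $\theta$-poor in type $k$ if, moreover, one of these inequalities is strict.
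We call $S$ an \textbf{underdog coalition} if, for a single number $\theta$, it is $\theta$-poor in every type and strictly so in at least one.
Strictness forces $0<\theta<1$.
The first condition is
\[
	\text{every non-trivial ranking has an underdog coalition.}\tag{underdog representation}
\]
The second condition limits the types without a fringe:
\[
	\text{at most one type is bare, and a bare type has at least two members.}\tag{divisibility}
\]

\section{Characterization of Core Equivalence}\label{sec:results}

We begin with equal treatment.
Suppose an allocation treats some type unequally, and rank the traders of each type by their utility.
An underdog coalition can afford the fraction $\theta$ of the bundles of the whole market.
Stochastic dominance lets it give each member an average of bundles of weakly better-off traders of the same type, and strict dominance leaves a surplus.
Hence the coalition blocks.

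The converse says that this is the only argument for equal treatment that works in all markets.
From a ranking without an underdog coalition, we construct a market with one commodity for each class.
All traders have the same endowment, and each class consumes only its own commodity.
A coalition that is not an exact miniature of the market contains too much of some upper set (or of $T_0$).
It cannot afford its members' bundles at prices that make the commodities of that set expensive.
Finitely many such price vectors handle all coalitions, and we derive the preferences from them.

\begin{proposition}\label{prop:equal}
	A finite market structure satisfies underdog representation if and only if every core allocation of every market on it has equal treatment.
\end{proposition}

Given equal treatment, the fringes can reproduce any improvement available to the large traders.
If one type is bare, a blocking coalition has to be built around a fixed fraction of that type.
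Underdog representation, applied to a suitable ranking, supplies a fraction near which all other types can be adjusted in the required directions.
If divisibility fails, a variant of the construction above yields a core allocation that is not competitive.

\begin{theorem}\label{thm:main}
	A finite market structure has core equivalence if and only if it satisfies underdog representation and divisibility.
\end{theorem}

Next, suppose that every type has a single large trader, and let $d_k=\mu(F_k)/\mu(A_k)$.
As in Example~\ref{ex:three}, a ranking lets each type rule out one interval of values of $\theta$.
Underdog representation fails precisely if these intervals can be chained to cover $(0,1)$.
Such chains correspond to vectors at which a quadratic form is negative.
For numbers $a_1,\dots,a_n$, let
\[
	J(a_1,\dots,a_n)=
	\begin{pmatrix}
		a_1 & -1 & & \\
		-1 & a_2 & \ddots & \\
		& \ddots & \ddots & -1\\
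		& & -1 & a_n
	\end{pmatrix}.
\]

\begin{theorem}\label{thm:matrix}
	Consider a market structure with $r$ types, each having exactly one large trader, numbered so that $0<d_1\le\dots\le d_r$.
	It has core equivalence if and only if the $r\times r$ matrix
	\[
		J(\dots,d_5,d_3,d_1,d_2,d_4,\dots)
	\]
	is positive semidefinite.
\end{theorem}

For two types, the criterion is $d_1d_2\ge1$, which says that the two shares add up to at most 1.
For three types, it is $d_1\ge 1/d_2+1/d_3$.
If all $d_k$ equal $d$, the smallest eigenvalue of the matrix is $d-2\cos\frac{\pi}{r+1}$.
Table~\ref{tab:thresholds} lists the resulting critical shares $1/(1+d)$.

\begin{table}
	\centering
	\begin{tabular}{lcccccc}
		\toprule
		Number of types & 2 & 3 & 4 & 5 & 10 & $\to\infty$\\
		\midrule
		\citet{GaMe71} & 0.500 & 0.333 & 0.250 & 0.200 & 0.100 & 0\\
		Theorem~\ref{thm:matrix} & 0.500 & 0.414 & 0.382 & 0.366 & 0.343 & $1/3$\\
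		\bottomrule
	\end{tabular}
	\caption{Bounds on the share of the large trader when all types have the same composition. The bounds in the last row are exact up to rounding.}
	\label{tab:thresholds}
\end{table}

In particular, $d_k\ge2$ for all $k$ is always enough.
The last theorem shows that this remains true with many large traders per type, and that only the largest of them matters.
The proof takes $\theta=1/2$.
It selects the worse-off half of the large traders of each type and uses the fringe to correct the error caused by the median one.

\begin{theorem}\label{thm:two}
	A market structure, finite or not, has core equivalence if
	\[
		\mu(F_k)\ge 2\mu(\{t\})\qquad\text{for all $k\in K$ and $t\in A_k$.}
	\]
	The statement is false if 2 is replaced by any smaller constant, even for finite structures with one large trader per type.
\end{theorem}

\begin{remark}[The classical theorems]\label{rem:classical}
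	For finite structures, both classical theorems follow from Theorem~\ref{thm:main}.
	Given a non-trivial ranking, line up each type on the unit interval from the worst class to the best, so that each large trader occupies an interval whose length is its share.
	If some $\theta\in(0,1)$ is interior to none of these intervals, the first $\theta$ of every type is an underdog coalition.
	Such a $\theta$ exists if the shares add up to less than 1.
	It also exists if there is just one type and it has at least two large traders.
	Divisibility holds in both cases.
\end{remark}

\begin{remark}[Relevant rankings]
	The ``only if'' part of Proposition~\ref{prop:equal} uses only rankings with at most $2|A_k|+1$ classes in type $k$.
	Thus it suffices to verify underdog representation for these.
\end{remark}

\section{Independence of the Conditions}\label{sec:independence}

The first three structures below each violate exactly one of the requirements of Theorem~\ref{thm:main}.
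The fourth shows how the two sources of competition interact.

\begin{structure}[Three oligopolists]
	The structure of Example~\ref{ex:three} has no bare type, so it satisfies divisibility.
	It violates underdog representation, and some core allocations treat identical traders unequally.
\end{structure}

\begin{structure}[Twofold replica]
	There are two bare types, each with two members of equal mass.
	A weakly worse-off member of each type forms an underdog coalition, so all core allocations have equal treatment.
	The first clause of divisibility fails.
\end{structure}

\begin{structure}[Monopoly]
	The only type is a single large trader, and $T_0$ has positive measure.
	Underdog representation holds because there is no non-trivial ranking.
	The second clause of divisibility fails.
\end{structure}

\begin{structure}[Duopoly facing a dominant trader]
	Type 1 is bare and has two members whose masses are in the ratio $\rho$.
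	Type 2 has one large trader and a fringe $d>0$ times as large.
	Divisibility holds.
	An underdog coalition contains exactly one of the duopolists, so $\theta/(1-\theta)$ equals $\rho$ or $1/\rho$, and the ranking can force either value.
	By Lemma~\ref{lem:gap} below, type 2 accommodates these values under every ranking if and only if $d\ge\rho+1/\rho$.
	This is therefore the exact condition for core equivalence.
	Neither classical theorem applies to this structure.
\end{structure}

\section{Related Literature on Mixed Markets}\label{sec:literature}

The closest results are those of \citet{GaMe71} and \citet{Shit73}; \citet{GaSh92} survey the area.
\citet{GrSh86} gave a short proof of Shitovitz's theorem by splitting the atoms and applying Aumann's theorem.
\citet{Shit82} treats production, and \citet{BhCa11} treat asymmetric information with infinitely many commodities.
\citet{CGT15} compare the cooperative equivalence results with Cournot--Nash behavior in bilateral oligopoly.

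Other work describes the core when equivalence fails.
\citet{DGSV72} give conditions under which an allocation is competitive on the atomless sector.
\citet{Shit73} showed that, at suitable efficiency prices, no small trader consumes more than the value of its endowment.
\citet{Aum73} showed that a monopolist may nevertheless be at a disadvantage.
\citet{Clar21} constructs a class of economies with large agents in which core and competitive allocations differ.

For finite economies with traders of equal mass, \citet{Gree72} related equal treatment to the numbers of traders of the various types having a common divisor.
Proposition~\ref{prop:equal} extends this connection to arbitrary masses and fringes.
With equal masses and no fringes, underdog representation says exactly that these numbers have a common divisor greater than 1 or are all equal to 1.

Several tools in our proofs are borrowed.
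Blocking by the worst-off traders is due to \citet{DeSc63}, and the separation argument in Lemma~\ref{lem:separation} is that of \citet{Aum64}.
The preferences in the proof of Proposition~\ref{prop:equal} have linear but non-parallel indifference sets, like the betweenness preferences of \citet{Deke86}.
Splitting the diagonal of a tridiagonal matrix, as in Lemma~\ref{lem:cover}, is the device behind chain sequences \citep{Wall48}.
Lemma~\ref{lem:arrange} is a rearrangement inequality of the kind found in \citet[Chapter~X]{HLP52}.

\section{Discussion}

Three points bear on the interpretation and the scope of the results.

\paragraph{Syndicates}
A large trader can be viewed as a syndicate of identical small traders who join coalitions only as a block.
By Theorem~\ref{thm:two}, forming such syndicates does not enlarge the core as long as the unorganized traders of each type outweigh each of its syndicates two to one.
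The fraction of traders who are organized is irrelevant, and so is the number of types that have syndicates.

\paragraph{Number of commodities}
The sufficiency results hold for every $\ell$.
The counterexamples use one commodity for each class and one for $T_0$, so their dimension grows with the number of types.
They also place the traders on the boundary of the consumption set.
We do not determine the exact condition for a fixed number of commodities, or for markets in which core allocations are required to be interior.

\paragraph{Countably many large traders}
Theorem~\ref{thm:two} allows infinitely many large traders, but Theorem~\ref{thm:main} does not.
With infinitely many, the utility levels of an allocation need not be captured by finitely many classes.
Moreover, the coalitions no longer form a finite union of polytopes.
A necessary and sufficient condition for this case remains open.

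\appendix
\section*{APPENDIX: Proofs}

We use Lyapunov's theorem in the following form \citep{Lyap40,DWW51}.
If $N$ is a measurable set of small traders, $\sigma\colon N\to[0,1]$ is measurable, and $g\colon N\to\R^n$ is integrable, then there is a measurable $S\subset N$ with $\int_S g=\int_N\sigma g$.
A \textbf{fractional coalition} is a measurable function $\sigma\colon T\to[0,1]$ that takes the value 0 or 1 at every large trader.

Appendix~\ref{sec:underdog} proves Proposition~\ref{prop:equal} and Appendix~\ref{sec:divisibility} proves Theorem~\ref{thm:main}.
Theorems~\ref{thm:matrix} and~\ref{thm:two} are proved in Appendices~\ref{sec:single} and~\ref{sec:fringes}.

\section{Implications of Underdog Representation}\label{sec:underdog}

\subsection{Blocking by Underdogs}

A coalition that can match an allocation with resources to spare blocks it.

\begin{lemma}\label{lem:surplus}
	Let $x$ be an allocation, $S$ a coalition, and $y\colon S\to\R^\ell_+$ integrable with $u_t(y(t))\ge u_t(x(t))$ for almost all $t\in S$.
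	If $\int_S(e-y)$ is non-negative and non-zero, then $S$ blocks $x$.
\end{lemma}

\begin{proof}
	Clearly $\mu(S)>0$.
	Add $\int_S(e-y)/\mu(S)$ to every bundle $y(t)$ and use strict monotonicity.
\end{proof}

The next lemma does not assume that the structure is finite.

\begin{lemma}\label{lem:block}
	Let $x$ be an allocation and $v(t)=u_t(x(t))$.
	Suppose that $\sigma$ is a fractional coalition and $\theta\in(0,1)$ is such that, for all $k\in K$ and $b\in\R$,
	\begin{equation}\label{eq:dominance}
		\int_{T_k}(\sigma-\theta)=0\qquad\text{and}\qquad\int_{T_k\cap\{v>b\}}(\sigma-\theta)\le0,
	\end{equation}
	with a strict inequality for some $k$ and $b$.
	Then $x$ is not in the core.
\end{lemma}

\begin{proof}
	On $T_0$, redefine $\sigma=\theta$ and let $y=x$.

	Fix $k\in K$.
	Let $X$ be distributed as $x(t)$ when $t\in T_k$ has density $\sigma/(\theta\mu(T_k))$, and let $X'$ be distributed as $x(t)$ when $t\in T_k$ has density $1/\mu(T_k)$.
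	By~\eqref{eq:dominance}, $u_k(X')$ stochastically dominates $u_k(X)$.
	Couple these two real random variables through their quantile functions, and then draw each bundle from its conditional distribution given its utility.
	This puts $X$ and $X'$ on one probability space with $u_k(X)\le u_k(X')$ almost surely.

	If no inequality in~\eqref{eq:dominance} is strict for $k$, let $X''=X'$.
	Otherwise $u_k(X)<u_k(X')$ with positive probability.
	By continuity, there is then $\epsilon\in(0,1)$ such that the event $u_k(X)<u_k((1-\epsilon)X')$ has positive probability.
	On this event, $X'\neq0$.
	Let $X''$ equal $(1-\epsilon)X'$ on the event and $X'$ elsewhere.
	In both cases, $u_k(X'')\ge u_k(X)$ almost surely and $\mathbb E X''\le\mathbb E X'$.
	In the second case, $\mathbb E X''\neq\mathbb E X'$.

	Choose a measurable $Y_k\colon\R^\ell_+\to\R^\ell_+$ with $Y_k(X)=\mathbb E[X''\mid X]$, and let $y(t)=Y_k(x(t))$ on $T_k$.
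	Upper contour sets of $u_k$ are closed and convex, so $u_k(Y_k(X))\ge u_k(X)$ almost surely.
	Hence $u_k(y(t))\ge v(t)$ for almost all $t\in T_k$ with $\sigma(t)>0$.
	Moreover,
	\[
		\int_{T_k}\sigma y=\theta\mu(T_k)\,\mathbb E X''\le\theta\int_{T_k}x\qquad\text{and}\qquad\int_{T_k}\sigma e=\theta\int_{T_k}e.
	\]
	Summing over all types and $T_0$ shows that $\int\sigma(e-y)$ is non-negative and non-zero.

	For each $n\ge0$, the function $(y,e)$ is integrable on the set of small traders with $2^{-n-1}<\sigma\le2^{-n}$.
	Apply Lyapunov's theorem on each of these sets.
	Let $S$ be the union of the resulting subsets and the large traders with $\sigma=1$.
	Then $S\subset\{\sigma>0\}$ and $\int_S(y,e)=\int\sigma(y,e)$, so Lemma~\ref{lem:surplus} applies.
\end{proof}

\subsection{Construction of Core Allocations}

Both of our counterexamples have the following form.
The structure is finite, and $T$ is partitioned into a finite set $\cells$ of \textbf{cells} of positive measure.
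The cells are grouped into \textbf{chains}, each of which is linearly ordered.
A \textbf{final segment} consists of a cell and all later cells of its chain.
For $U\subset\cells$, let $\one_U\in\R^\cells$ be its indicator vector; $\one_c$ is the unit vector of cell $c$ and $\one=\one_\cells$.

Let $m_c=\mu(c)$.
The \textbf{vector of a coalition} $S$ is $s=(\mu(S\cap c))_{c\in\cells}$.
The set $Q_0$ of all such vectors is a finite union of boxes, one for each set of large traders.
For $s\in\R^\cells_+$, write
\[
	|s|=\one\cdot s,\qquad\Delta(s)=s-|s|m,\qquad\psi(s)=\max\{\one_U\cdot\Delta(s)\colon U\text{ is a final segment}\}.
\]
The map $\Delta$ is linear and $\one\cdot\Delta(s)=0$.
Every chain is a final segment.
Therefore,
\begin{equation}\label{eq:chains}
	\psi(s)\le0\text{ implies that the coordinates of $\Delta(s)$ sum to zero on every chain.}
\end{equation}

There is one commodity for each cell.
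Every trader has endowment $m$, and $x^*$ denotes the allocation that gives $\one_c$ to the traders in cell $c$.

\begin{lemma}\label{lem:prices}
	Let $Q\subset Q_0$ be a finite union of polytopes such that $\psi(s)>0$ for all $s\in Q$ with $\Delta(s)\neq0$.
	Then there are vectors $w_c\in\R^\cells_{++}$, $c\in\cells$, with the following properties.
	\begin{enumerate}
		\item[(i)] $w_c\cdot\one_c=1$, and $w_c\gg w_{c'}$ whenever $c$ precedes $c'$ in a chain.
		\item[(ii)] If $S$ has positive measure and its vector lies in $Q$, there is no integrable $y\colon S\to\R^\cells_+$ with $\int_Sy=\mu(S)m$ and $w_c\cdot y(t)>1$ for all $c$ and almost all $t\in S\cap c$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	Fix $q\in\R^\cells_{++}$ that increases strictly along every chain.
	For each final segment $U$, let $p^U=\one_U+\kappa q$, where $\kappa>0$ is chosen below.
	These vectors are positive and increase strictly along every chain.

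	For each polytope $Q'$ of $Q$ and each $U$, the set $Q'_U=\{s\in Q'\colon\psi(s)=\one_U\cdot\Delta(s)\}$ is a polytope or empty, and these sets cover $Q$.
	At every vertex $s$ of $Q'_U$, either $\Delta(s)=0$ or $\one_U\cdot\Delta(s)>0$.
	There are finitely many vertices in all, so for small $\kappa$ we have $p^U\cdot\Delta(s)\ge0$ at every vertex of every $Q'_U$.
	By linearity, this inequality holds throughout $Q'_U$.

	Define $w_c$ by $(w_c)_i=\min_U p^U_i/p^U_c$ for $i\in\cells$.
	Property (i) is immediate.
	For (ii), let $s\in Q$ be the vector of $S$ and choose $U$ with $p^U\cdot\Delta(s)\ge0$.
	Since $p^U\ge p^U_cw_c$ for all $c$, a function $y$ as described would give
	\[
		|s|\,p^U\cdot m=\int_Sp^U\cdot y>\sum_{c}s_cp^U_c\ge|s|\,p^U\cdot m,
	\]
	a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:equal}]
	Assume underdog representation, and let $x$ be an allocation without equal treatment.
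	Put $v(t)=u_t(x(t))$.
	For each type, let $b_1<\dots<b_n$ be the values of $v$ at its large traders.
	Divide the type into the sets
	\[
		\{v<b_1\},\ \{v=b_1\},\ \{b_1<v<b_2\},\ \dots,\ \{v=b_n\},\ \{v>b_n\},
	\]
	omitting those that are null.
	This is a non-trivial ranking.
	Let $S$ be an underdog coalition for it, with fraction $\theta$.

	Let $\sigma$ be the indicator of $S$ on the classes $\{v=b_i\}$.
	Every other class $C$ consists of small traders, and there we let $\sigma=\mu(S\cap C)/\mu(C)$.
	The integral of $\sigma-\theta$ is zero over each type and non-positive over each upper set.
	A set $T_k\cap\{v>b\}$ is an upper set or empty, except that it may also include part of the next lower class, on which $\sigma$ is then constant.
	So the integral of $\sigma-\theta$ over it is a convex combination of two non-positive numbers, and~\eqref{eq:dominance} holds.
	The integral is negative over some upper set, which has the form $T_k\cap\{v>b\}$ or $T_k\cap\{v\ge b\}$.
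	Hence~\eqref{eq:dominance} is strict at $b$ or slightly below $b$.
	By Lemma~\ref{lem:block}, $x$ is not in the core.

	Conversely, take a non-trivial ranking without an underdog coalition.
	Let the cells be its classes, together with $T_0$ if that set is not null.
	The classes of each type form a chain, and $T_0$ forms a chain by itself.
	Suppose the vector $s$ of a coalition $S$ has $\psi(s)\le0$.
	By~\eqref{eq:chains}, $S$ is $|s|$-poor in every type and contains the fraction $|s|$ of $T_0$.
	As $S$ is not an underdog coalition, all the inequalities for upper sets are equalities, so $\Delta(s)=0$.
	Thus Lemma~\ref{lem:prices} applies with $Q=Q_0$.

	For a chain $c_1,\dots,c_n$, define $w(b)\in\R^\cells_{++}$ for $b>0$ as follows.
	Let $w(j)=w_{c_j}$ for $j=1,\dots,n$ and interpolate linearly.
	Let $w(b)=w(1)/b$ for $b\le1$ and $w(b)=nw(n)/b$ for $b\ge n$.
	By (i), each coordinate of $w(b)$ decreases continuously and strictly from $\infty$ to $0$.
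	Let $u(0)=0$, and for $y\neq0$ let $u(y)$ be the unique $b$ with $w(b)\cdot y=1$.
	For $b>0$,
	\[
		\{u\ge b\}=\{y\colon w(b)\cdot y\ge1\}\qquad\text{and}\qquad\{u>b\}=\{y\colon w(b)\cdot y>1\}.
	\]
	So $u$ is continuous, quasi-concave, and strictly increasing.
	Give this utility function to all traders in the chain.

	At $x^*$, the traders in $c_j$ have utility $j$, so $x^*$ does not have equal treatment.
	They strictly prefer $y$ if and only if $w_{c_j}\cdot y>1$.
	By (ii), no coalition blocks $x^*$.
\end{proof}

\section{Implications of Divisibility}\label{sec:divisibility}

Fix an allocation $x$.
For $z\in\mathbb Q^\ell$, let
\[
	T(z)=\{t\in T\colon e(t)+z\ge0\text{ and }u_t(e(t)+z)>u_t(x(t))\}.
\]
Call $z$ \textbf{desired} if $\mu(T(z))>0$.
An \textbf{improvement} is a finite family of desired vectors $z_i$ and numbers $\alpha_i>0$ with $\sum_i\alpha_iz_i\ll0$.
If $x$ has equal treatment, each set $T(z)\cap T_k$ is either null or all of $T_k$.

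\begin{lemma}\label{lem:separation}
	An allocation that admits no improvement is competitive.
\end{lemma}

\begin{proof}
	The convex hull of the desired vectors is disjoint from the open negative orthant.
	Hence there is $p\ge0$, $p\neq0$, with $p\cdot z\ge0$ for all desired $z$.
	Discard the countably many null sets $T(z)$ with $z$ not desired, and let $t$ be a remaining trader.
	If $u_t(y)>u_t(x(t))$, then $t\in T(z)$ for every rational $z\ge y-e(t)$, and so $p\cdot y\ge p\cdot e(t)$.
	Letting $y$ decrease to $x(t)$ gives $p\cdot x(t)\ge p\cdot e(t)$.
	Since $\int x=\int e$, equality holds almost everywhere.

	If $p\cdot e(t)>0$, no strictly preferred bundle costs exactly $p\cdot e(t)$, because a slightly scaled-down bundle would be strictly preferred and cheaper.
	So $x(t)$ is optimal in the budget set of such a trader.
	These traders have positive measure because $\int e\gg0$, and strict monotonicity then gives $p\gg0$.
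	The budget set of every other trader is $\{0\}$.
\end{proof}

\begin{lemma}\label{lem:nobare}
	If no type is bare, every core allocation with equal treatment is competitive.
	The structure need not be finite.
\end{lemma}

\begin{proof}
	Suppose $(z_i,\alpha_i)$ is an improvement for such an allocation.
	By equal treatment, each $T(z_i)$ contains a set of small traders of positive measure.
	For small $\lambda>0$, we can therefore choose disjoint sets $S_i\subset T(z_i)$ with $\mu(S_i)=\lambda\alpha_i$.
	Give $e(t)+z_i$ to each $t\in S_i$.
	By Lemma~\ref{lem:surplus}, $\bigcup_iS_i$ blocks, which is a contradiction.
	Now apply Lemma~\ref{lem:separation}.
\end{proof}

\begin{lemma}\label{lem:onebare}
	If a finite market structure satisfies underdog representation and divisibility and has a bare type, every core allocation with equal treatment is competitive.
\end{lemma}

\begin{proof}
	Let $k^*$ be the bare type, and let $x$ be a core allocation with equal treatment.
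	By Lemma~\ref{lem:separation}, it suffices to derive a contradiction from an improvement $(z_i,\alpha_i)$.
	For each $i$, choose $k(i)\in K\cup\{0\}$ with $\mu(T(z_i)\cap T_{k(i)})>0$.
	For $k\in K$, let $\beta_k=\sum_{i\colon k(i)=k}\alpha_i/\mu(T_k)$.

	We first find $\theta\in(0,1)$ and a coalition $S$ that contains the fraction $\theta$ of every type such that, for $k\neq k^*$,
	\begin{equation}\label{eq:room}
		\mu(F_k-S)>0\text{ if }\beta_k\ge\beta_{k^*}\qquad\text{and}\qquad\mu(F_k\cap S)>0\text{ if }\beta_k<\beta_{k^*}.
	\end{equation}
	If $K=\{k^*\}$, let $S$ consist of one of the at least two members of that type.
	Otherwise, let $T_{k^*}$ be a single class and divide every other type into the classes $A_k$ and $F_k$.
	Rank $F_k$ above $A_k$ if $\beta_k\ge\beta_{k^*}$ and below $A_k$ otherwise.
	An underdog coalition contains at most the fraction $\theta$ of $F_k$ in the first case and at least that fraction in the second.
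	So it satisfies~\eqref{eq:room}.

	For $\lambda>0$, let $\theta_\lambda=\theta/(1+\lambda\beta_{k^*})$.
	The number $\theta_\lambda(1+\lambda\beta_k)$ equals $\theta$ for $k=k^*$.
	For other $k$, it tends to $\theta$ as $\lambda\to0$, and it is at least $\theta$ exactly if $\beta_k\ge\beta_{k^*}$.
	By~\eqref{eq:room}, for small $\lambda$ we can add or remove fringe traders to obtain sets $S^k\subset T_k$ with $\mu(S^k)=\theta_\lambda(1+\lambda\beta_k)\mu(T_k)$.
	Give every member of $S^k$ the bundle
	\[
		\frac{1}{(1+\lambda\beta_k)\mu(T_k)}\Bigl(\int_{T_k}x+\lambda\sum_{i\colon k(i)=k}\alpha_i(e_k+z_i)\Bigr).
	\]
	This is an average of bundles whose utility is at least the common utility level of type $k$ at $x$.
	By quasi-concavity and continuity, it is weakly preferred to $x(t)$.
	The total net trade of $S^k$ is
	\begin{equation}\label{eq:net}
		\theta_\lambda\Bigl(\int_{T_k}(x-e)+\lambda\sum_{i\colon k(i)=k}\alpha_iz_i\Bigr).
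	\end{equation}

	By Lyapunov's theorem, there is $S^0\subset T_0$ with $\int_{S^0}(x-e)=\theta_\lambda\int_{T_0}(x-e)$ that contains the fraction $\theta_\lambda$ of every set $T_0\cap T(z_i)$.
	At least the fraction $1-\theta$ of each of these sets lies outside $S^0$.
	So for small $\lambda$, there are disjoint sets $S_i\subset(T_0\cap T(z_i))-S^0$ of measure $\theta_\lambda\lambda\alpha_i$, one for each $i$ with $k(i)=0$.
	Give $x(t)$ to $t\in S^0$ and $e(t)+z_i$ to $t\in S_i$.
	The total net trade of these traders is~\eqref{eq:net} with $k=0$.

	All selected traders together have the net trade $\theta_\lambda\lambda\sum_i\alpha_iz_i\ll0$.
	By Lemma~\ref{lem:surplus}, they block $x$.
\end{proof}

\begin{lemma}\label{lem:indivisible}
	A finite market structure that violates divisibility does not have core equivalence.
\end{lemma}

\begin{proof}
	Let the cells be the types, together with $T_0$ if that set is not null.
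	If there are two bare types, call them cells 1 and 2.
	Otherwise, some type consists of a single trader.
	Call it cell 2, and let cell 1 be any other cell.
	Cells 1 and 2, in this order, form a chain, and every other cell forms a chain by itself.
	Let $Q=\{s\in Q_0\colon s_1/m_1\le s_2/m_2\}$, which is a finite union of polytopes.

	We claim that there is $\gamma>0$ such that
	\begin{equation}\label{eq:far}
		\max_i\Delta_i(s)\ge\gamma|s|\qquad\text{for all }s\in Q_0-Q.
	\end{equation}
	If both cells are bare, $\Delta_1(s)/m_1-\Delta_2(s)/m_2=s_1/m_1-s_2/m_2$ takes finitely many values, all positive on $Q_0-Q$.
	So $\Delta(s)$ is bounded away from zero there, while $|s|\le1$.
	If cell 2 is a single trader, then $s\notin Q$ implies $s_2=0$, so that $\Delta_2(s)=-|s|m_2$.
	In both cases,~\eqref{eq:far} follows because the coordinates of $\Delta(s)$ sum to zero.

	Suppose $s\in Q$ and $\psi(s)\le0$.
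	By~\eqref{eq:chains}, $\Delta_1(s)+\Delta_2(s)=0$ and all other coordinates of $\Delta(s)$ vanish.
	Also $\Delta_1(s)/m_1\le\Delta_2(s)/m_2\le0$, and so $\Delta(s)=0$.
	Thus Lemma~\ref{lem:prices} applies to $Q$.
	Let $\tau=\gamma/2$, and give the traders in cell $c$ the utility function
	\[
		u_c(y)=\min\bigl\{w_c\cdot y,\ \tfrac12(y_c+\one\cdot y)+\tau\bigr\}.
	\]
	It is continuous, concave, and strictly increasing, and $u_c(\one_c)=1$.

	Suppose a coalition $S$ with vector $s$ blocks $x^*$ through $y$.
	By Lemma~\ref{lem:prices}(ii), $s\notin Q$.
	Choose $i$ with $\Delta_i(s)\ge\gamma|s|$ and let $p=\one_i+\one$.
	For almost all $t\in S\cap c$, we have $y_c(t)+\one\cdot y(t)>2(1-\tau)$.
	This gives $p\cdot y(t)>(1-\tau)p_c$, both for $c=i$ and for $c\neq i$.
	Since $p\cdot s\le2|s|$,
	\[
		|s|\,p\cdot m=\int_Sp\cdot y>p\cdot s-2\tau|s|=|s|\,p\cdot m+\Delta_i(s)-\gamma|s|\ge|s|\,p\cdot m,
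	\]
	a contradiction.
	So $x^*$ is in the core.

	If $x^*$ were competitive at prices $p$, then $p_c\le p\cdot m$ for all $c$.
	Averaging with the weights $m_c$ shows that all prices are equal.
	The traders in cell 1 could then afford $(1-\epsilon)\one_1+\epsilon\one_2$.
	By Lemma~\ref{lem:prices}(i), $w_1\cdot\one_2>w_2\cdot\one_2=1$, so this bundle has utility greater than 1 for small $\epsilon>0$.
	Hence $x^*$ is not competitive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	If both conditions hold, core allocations have equal treatment by Proposition~\ref{prop:equal} and are competitive by Lemma~\ref{lem:nobare} or Lemma~\ref{lem:onebare}.
	If underdog representation fails, Proposition~\ref{prop:equal} gives a core allocation without equal treatment, which is not competitive.
	If divisibility fails, Lemma~\ref{lem:indivisible} applies.
\end{proof}

\section{Types with a Single Large Trader}\label{sec:single}

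Within a type that has a single large trader, we measure mass in units of that trader's mass.
We write $\rho=\theta/(1-\theta)$ and use the convention $1/0=\infty$.
The interval $(g,1/h)$ is empty if $g\ge1/h$.

\begin{lemma}\label{lem:gap}
	Suppose type $k$ has one large trader and $d_k>0$.
	\begin{enumerate}
		\item[(i)] Let $g,h\ge0$ with $g+h=d_k$.
		Rank a part of the fringe of mass $g$ below the large trader and the rest above.
		If some coalition is $\theta$-poor in type $k$ with $0<\theta<1$, then $\rho\notin(g,1/h)$.
		\item[(ii)] For every division of $T_k$ into ranked classes, there are $g,h\ge0$ with $g+h=d_k$ such that the following holds.
		If $0<\theta<1$ and $\rho\notin(g,1/h)$, some coalition is $\theta$-poor in type $k$, and strictly so if $n_k\ge2$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	(i) A $\theta$-poor coalition contains at least the fraction $\theta$ of the lower fringe and the large trader taken together.
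	If it omits the large trader, this gives $g\ge\theta(1+g)$, that is, $\rho\le g$.
	It also contains at most the fraction $\theta$ of the large trader and the upper fringe taken together.
	If it includes the large trader, this gives $1\le\theta(1+h)$, that is, $\rho\ge1/h$.

	(ii) Let the large trader be in class $j$.
	Split the fringe into sets $G$ and $H$ of masses $g$ and $h$ as follows.
	Classes below $j$ belong to $G$ and classes above $j$ to $H$.
	The small traders in class $j$ belong to $G$ if $j=n_k$ and to $H$ otherwise.

	If $\rho\le g$, omit the large trader.
	From each class, take the fraction $\theta(1+1/g)\le1$ of its part in $G$ and the fraction $\theta$ of its part in $H$.
	If instead $\rho\ge1/h$, include the large trader.
	From each class, take the fraction $\theta$ of its part in $G$ and the fraction $\theta-(1-\theta)/h\ge0$ of its part in $H$.
	Either way, the coalition has mass $\theta(1+d_k)$.
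	It contains at least the fraction $\theta$ of every class below $j$ and at most that fraction of every class above $j$.
	So it is $\theta$-poor.

	Let $n_k\ge2$.
	In the first case, $g>0$ implies $j>1$, and the coalition contains more than the fraction $\theta$ of the worst class.
	In the second case, $h>0$ implies $j<n_k$, and it contains less than the fraction $\theta$ of the best class.
	So it is strictly $\theta$-poor.
\end{proof}

From here on, the structure is as in Theorem~\ref{thm:matrix}.
A \textbf{cover} is a choice of $g_k,h_k\ge0$ with $g_k+h_k=d_k$ for all $k$ such that the intervals $(g_k,1/h_k)$ cover $(0,\infty)$.
By Lemma~\ref{lem:gap}, underdog representation fails if and only if a cover exists.

\begin{lemma}\label{lem:cover}
	A cover exists if and only if $J(d_{k_1},\dots,d_{k_n})$ fails to be positive semidefinite for some sequence of distinct types $k_1,\dots,k_n$.
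\end{lemma}

\begin{proof}
	Suppose a cover is given.
	As there are finitely many intervals, some type $k_1$ has $g_{k_1}=0$, and so $h_{k_1}>0$.
	As long as $h_{k_j}>0$, choose a type $k_{j+1}$ whose interval contains $1/h_{k_j}$.
	Then $h_{k_{j+1}}<h_{k_j}$, so the types are distinct, and the process ends at some $n\ge2$ with $h_{k_n}=0$.
	Write $j$ for $k_j$ in subscripts.
	We have $g_1=h_n=0$, and $h_j>0$ and $h_jg_{j+1}<1$ for $j<n$.
	Let $\xi_1=1$ and $\xi_{j+1}=h_j\xi_j$.
	The quadratic form of $J(d_1,\dots,d_n)$ at $\xi$ equals
	\[
		\sum_{j<n}\bigl(h_j\xi_j^2+g_{j+1}\xi_{j+1}^2-2\xi_j\xi_{j+1}\bigr)=\sum_{j<n}h_j\xi_j^2\,(h_jg_{j+1}-1)<0.
	\]

	Conversely, with the same convention on subscripts, suppose that the smallest eigenvalue $\lambda$ of $J=J(d_1,\dots,d_n)$ is negative.
	For large $a$, the matrix $aI-J$ is non-negative and irreducible.
	By the Perron--Frobenius theorem, $\lambda$ has a positive eigenvector $\xi$.
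	With $\xi_0=\xi_{n+1}=0$, this means $(d_j-\lambda)\xi_j=\xi_{j-1}+\xi_{j+1}$.
	Let
	\[
		g_j=\frac{d_j}{d_j-\lambda}\cdot\frac{\xi_{j-1}}{\xi_j}\qquad\text{and}\qquad h_j=\frac{d_j}{d_j-\lambda}\cdot\frac{\xi_{j+1}}{\xi_j}.
	\]
	Then $g_j+h_j=d_j$, $g_1=h_n=0$, and $h_jg_{j+1}<1$ for $j<n$.
	Given $\rho>0$, let $j$ be the first index with $\rho<1/h_j$.
	Either $j=1$ and $\rho>0=g_1$, or $\rho\ge1/h_{j-1}>g_j$.
	So these $n$ intervals cover $(0,\infty)$, and the remaining types can be split arbitrarily.
\end{proof}

It remains to see that one ordering of the types is the worst.

\begin{lemma}\label{lem:arrange}
	If the matrix in Theorem~\ref{thm:matrix} is positive semidefinite, then so is $J(d_{k_1},\dots,d_{k_n})$ for every sequence of distinct types.
\end{lemma}

\begin{proof}
	Suppose the quadratic form of $J(d_{k_1},\dots,d_{k_n})$ is negative at some vector.
	Append the missing types, pad the vector with zeros, and take absolute values.
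	This gives $n=r$ and $\xi\in\R^r_+$ with $\sum_jd_{k_j}\xi_j^2<2\sum_j\xi_j\xi_{j+1}$.

	Now arrange the types as in Theorem~\ref{thm:matrix}, and place the $i$th largest entry of $\xi$ at the position of $d_i$.
	The left-hand side does not increase, since the largest entries are paired with the smallest $d_i$.
	We show that the right-hand side does not decrease.
	Let $N(B,B')$ count the pairs $(i,j)\in B\times B'$ with $|i-j|=1$, and let $B_a=\{j\colon\xi_j>a\}$.
	Then
	\[
		2\sum_j\xi_j\xi_{j+1}=\int_0^\infty\!\!\int_0^\infty N(B_a,B_b)\,da\,db.
	\]
	The sets $B_a$ are nested, and rearranging does not change their sizes.

	Let $\emptyset\neq B\subset B'$.
	Each element of $B$ has at most two neighbors in $B'$.
	The smallest element of $B'$ has no left neighbor in $B'$, and the largest has no right neighbor.
	Hence $N(B,B')$ is at most $2|B|-2$ if $|B'|=|B|$, at most $2|B|-1$ if $|B'|=|B|+1$, and at most $2|B|$ otherwise.
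	After rearranging, the sets $B_a$ belong to a sequence of intervals that grows alternately to the right and to the left, so all these bounds are attained.
	Thus the matrix in Theorem~\ref{thm:matrix} is not positive semidefinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
	No type is bare, so by Theorem~\ref{thm:main}, core equivalence is equivalent to underdog representation.
	By Lemma~\ref{lem:gap}, this means that no cover exists.
	Lemmas~\ref{lem:cover} and~\ref{lem:arrange} complete the proof.
\end{proof}

\section{Implications of Large Fringes}\label{sec:fringes}

The final lemma shows that a large enough fringe always accommodates $\theta=1/2$.

\begin{lemma}\label{lem:half}
	Suppose $\mu(F_k)\ge2\mu(\{t\})$ for all $t\in A_k$, and let $v\colon T_k\to\R$ be measurable.
	Then there is a fractional coalition $\sigma$ on $T_k$ that satisfies~\eqref{eq:dominance} with $\theta=1/2$ for all $b$.
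	Unless $v$ is almost everywhere constant, the inequality is strict for some $b$.
\end{lemma}

\begin{proof}
	All sets in this proof are subsets of $T_k$.
	We construct a number $b^*$ and a fractional coalition $\sigma$ such that
	\begin{enumerate}
		\item[(a)] $\int_{T_k}(\sigma-\frac12)=0$, $\sigma\ge\frac12$ on $\{v<b^*\}$, and $\sigma\le\frac12$ on $\{v>b^*\}$, and
		\item[(b)] $\sigma\neq\frac12$ on a non-null subset of $\{v\neq b^*\}$, unless $v$ is almost everywhere constant.
	\end{enumerate}
	This suffices.
	The integral of $\sigma-\frac12$ over $\{v>b\}$ is non-positive for $b\ge b^*$.
	For $b<b^*$, it is the negative of the integral over $\{v\le b\}$, and so it is non-positive as well.
	By (b), it is negative at $b^*$ or slightly below $b^*$ if $v$ is not constant.

	Let $M=\mu(A_k)$, and let $b^*$ be a median of $v$ on $A_k$.
	Write $A^<$ and $A^\le$ for the sets of large traders with $v<b^*$ and $v\le b^*$, so that $\mu(A^<)\le M/2\le\mu(A^\le)$.
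	Define the subsets $F^<$, $F^\le$, and $F^>$ of the fringe analogously.
	Properties (a) and (b) are invariant under replacing $(v,b^*,\sigma)$ by $(-v,-b^*,1-\sigma)$.
	So if $v=b^*$ on all of $A_k$ and $v$ is not constant, we may assume that $\mu(F^<)>0$.

	If one of $A^<$ and $A^\le$ has mass $M/2$, let $\sigma$ be its indicator on $A_k$ and let $\sigma=\frac12$ on $F_k$.
	Then (a) holds.
	So does (b), because some large trader has $v\neq b^*$.

	Otherwise, add the large traders with $v=b^*$ to $A^<$ one at a time.
	After finitely many steps, we reach a set $B$ and a trader $t$ such that
	\[
		\delta=M/2-\mu(B)>0\qquad\text{and}\qquad\delta'=\mu(B\cup\{t\})-M/2\ge0.
	\]
	By assumption, $2\delta+2\delta'=2\mu(\{t\})\le\mu(F_k)$.
	Hence one of the following cases applies.
	In both, $\sigma=\frac12$ on the part of the fringe that is not mentioned.

	\emph{Case 1: $\mu(F^\le)\ge2\delta$.}
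	Let $\sigma$ be the indicator of $B$ on $A_k$, and let $\sigma=\frac12+\delta/\mu(F^\le)$ on $F^\le$.

	\emph{Case 2: $\mu(F^>)>2\delta'$.}
	Choose $\epsilon\ge0$ with $2\epsilon\le\mu(F^<)$ and $2(\delta'+\epsilon)\le\mu(F^>)$, taking $\epsilon>0$ if $F^<$ is not null.
	Let $\sigma$ be the indicator of $B\cup\{t\}$ on $A_k$.
	Let $\sigma=\frac12-(\delta'+\epsilon)/\mu(F^>)$ on $F^>$, and let $\sigma=\frac12+\epsilon/\mu(F^<)$ on $F^<$ if that set is not null.

	In both cases, $\sigma$ takes values in $[0,1]$ and (a) holds.
	If some large trader has $v\neq b^*$, then (b) holds.
	If not, and $v$ is not constant, then $F^<$ is not null and $\sigma>\frac12$ on it, so (b) holds again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
	Let $x$ be a core allocation, and apply Lemma~\ref{lem:half} to $v(t)=u_t(x(t))$ in every type.
	If $x$ did not have equal treatment, the resulting fractional coalition would contradict Lemma~\ref{lem:block}.
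	No type is bare, so $x$ is competitive by Lemma~\ref{lem:nobare}.

	For the last assertion, let $0<d<2$ and choose $r$ with $2\cos\frac{\pi}{r+1}>d$.
	Take $r$ types, each with one large trader and $d_k=d$.
	The matrix $J(d,\dots,d)$ has the negative eigenvalue $d-2\cos\frac{\pi}{r+1}$, with eigenvector $(\sin\frac{j\pi}{r+1})_{j=1}^r$.
	By Theorem~\ref{thm:matrix}, core equivalence fails.
\end{proof}

\section{Reference Table}\label{sec:table}

\begin{center}
\begin{tabularx}{\textwidth}{llX}
	\toprule
	Symbol & Name & Mathematical object\\
	\midrule
	$(T,\Sigma,\mu)$ & traders & probability space\\
	$T_k$ & type $k\in K$ & measurable set containing an atom\\
	$T_0$ & remaining traders & atomless measurable set\\
	$A_k$, $F_k$ & large traders, fringe & atomic and atomless part of $T_k$\\
	$d_k$ & fringe ratio & $\mu(F_k)/\mu(A_k)$ when $A_k$ is a single trader\\
	$e$, $x$ & endowment, allocation & integrable functions $T\to\R^\ell_+$\\
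	$C_{k,j}$ & class & $j$th worst part of $T_k$ in a ranking\\
	$\theta$, $\rho$ & fraction, odds & $\theta\in(0,1)$ and $\theta/(1-\theta)$\\
	$\sigma$ & fractional coalition & function $T\to[0,1]$, equal to 0 or 1 on atoms\\
	$\cells$, $m$ & cells, masses & finite partition of $T$ and its vector of measures\\
	$\Delta(s)$ & deviation from proportionality & $s-|s|m$\\
	\bottomrule
\end{tabularx}
\end{center}

\end{document}
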